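\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[3]{{#1}{#2}{#3}}

\begin{document}

\thispagestyle{empty}

\centerline{\Large\bf Lopsided sets that are not fibers of oriented matroids}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.} Lawrence conjectured in 1983 that every lopsided set is a fiber of a uniform oriented matroid. Bandelt, Chepoi, and Knauer proposed an analogous statement for all complexes of oriented matroids (COMs). Marc recently disproved their version, using an obstruction that cannot occur for lopsided sets. We disprove Lawrence's conjecture itself: there is a lopsided set of rank 4 on 13 elements that is not a fiber of any oriented matroid, uniform or not. The same construction leads to a lopsided set without a representation map. This answers a question of Chalopin, Chepoi, Moran, and Warmuth and shows that a lopsided set need not even be a fiber of a maximum class. No proof relies on a computer.

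}

\tableofcontents

\section{Introduction}

\subsection{Avant-propos}
Complexes of oriented matroids (COMs) were introduced by Bandelt, Chepoi, and Knauer~\cite{BCK} in order to treat oriented matroids (OMs)~\cite{BLSWZ} and the lopsided sets of Lawrence~\cite{La} within one theory. The model is a hyperplane arrangement inside an open convex set. Such a set can be cut out by further hyperplanes, so every realizable COM is a \emph{fiber} of an OM: it consists of the covectors with prescribed signs on some additional elements. Conjecture~1 of~\cite{BCK} asserts that every COM is such a fiber, which would extend the Topological Representation Theorem from OMs to COMs. It was modeled on the conjecture of Lawrence~\cite{La} that every lopsided set is a fiber of a uniform OM.

Knauer and Marc~\cite[Remark 5.6]{KM} observed that the variant for realizable OMs, Conjecture~2 of~\cite{BCK}, is false. Very recently Marc~\cite{Ma26} disproved Conjecture~1. He shows that his COMs are not even upsets of an OM on the same ground set, because the dependencies within their faces are incompatible. This approach cannot apply to lopsided systems, each of which is an upset of the OM of all sign vectors. Lawrence's conjecture is accordingly listed as open in~\cite{Ma26}.

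In this paper we disprove Lawrence's conjecture, and we do so without using uniformity. We construct a lopsided set of rank $4$ on $13$ elements that is not a fiber of any OM (Theorem~\ref{thm:fiber}). Thus Conjecture~1 of~\cite{BCK} fails already for COMs all of whose faces are cubes.

One might hope to save the conjecture by replacing halfspaces of uniform OMs with the more general maximum classes of learning theory. Chalopin, Chepoi, Moran, and Warmuth~\cite{CCMW} proved that maximum classes have \emph{representation maps} in the sense of~\cite{KW}, and they asked whether all lopsided sets have them. Guan~\cite{Gu} has just confirmed this up to rank $3$. We show that the answer is negative in general (Theorem~\ref{thm:rep}). It follows that the weakened conjecture is false as well.

\subsection{Realizable lopsided sets: motivating example}
Our obstruction comes from linear programming. Let $K\subset\mathbb{R}^E$ be a polytope and fix a coordinate $e$. For $R\subseteq E\setminus\{e\}$, let $x^{(R)}$ minimize $x_e$ among the points of $K$ that vanish on $R$, provided that there are such points. Suppose that $y\in K$ vanishes on $W$ and has $y_e<0$, while the minimizers $p=x^{(W\cup\{i\})}$ and $q=x^{(W\cup\{j\})}$ have $p_e,q_e>0$. If the hyperplane $x_j=0$ separates $p$ from $y$, then it meets the segment between them, whence $q_e<p_e$. Likewise, if $x_i=0$ separates $q$ from $y$, then $p_e<q_e$. So the two separations cannot occur together.

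This rule mentions only signs, and we will see that it holds in fibers of arbitrary OMs. Each of its instances is a clause with two literals about the positions of the minimizers. We arrange such clauses into an unsatisfiable formula. Take four lines $a,b,c,d$ in the plane and replace each by three nearby copies. The minimizer belonging to the three copies of a line lies somewhere along that line, and the line counts as true or false according to whether the minimizer lies high or low. At each of the six crossings, three applications of the rule will produce one clause of
$$(\bar a\vee\bar b)\wedge(\bar c\vee\bar d)\wedge(a\vee c)\wedge(a\vee d)\wedge(b\vee c)\wedge(b\vee d).$$

Oriented matroid programming was used in a related way by Kleinschmidt and Onn~\cite{KO} to partition matroid polytopes, and by Marc~\cite{Ma24} to construct compression schemes. Our overall plan is borrowed from the non-partitionable complex of Duval, Goeckner, Klivans, and Martin~\cite{DGKM}: first find an obstruction for a nested pair, and then use the pigeonhole principle to dispose of the smaller member of the pair.

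\subsection{Structure of the paper}
Section~\ref{sec:basic} recalls the facts on lopsided sets that we need. In Section~\ref{sec:optimal} we prove the above rule for fibers of OMs. Section~\ref{sec:lines} constructs two nested lopsided sets from four lines. In Section~\ref{sec:turns} we show that they violate the rule and deduce that Lawrence's conjecture is false. Section~\ref{sec:rep} treats representation maps, and Section~\ref{sec:conclude} lists what remains open.

\section{Basic notions}\label{sec:basic}
We mostly use the notation of~\cite{BCK}. For sign vectors $X,Y\in\{+,-,0\}^E$ on a finite set $E$, let $X^0$ be the zero set of $X$, and let $S(X,Y)$ be the set of elements at which $X$ and $Y$ have opposite non-zero signs. The composition $X\circ Y$ agrees with $Y$ on $X^0$ and with $X$ elsewhere. We say that $X$ is \emph{below} $Y$, and $Y$ is \emph{above} $X$, if $X\circ Y=Y$. Restriction to $R\subseteq E$ is denoted by $|_R$, and $R+i$ stands for $R\cup\{i\}$. A sign is \emph{non-negative} if it is $0$ or $+$.

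Consider the following conditions on a non-empty set $\cL$ of sign vectors:
\begin{itemize}
\item[{\bf (FS)}] if $X,Y\in\cL$, then $X\circ-Y\in\cL$;
\item[{\bf (SE)}] if $X,Y\in\cL$ and $e\in S(X,Y)$, then some $Z\in\cL$ vanishes at $e$ and agrees with $X\circ Y$ outside $S(X,Y)$;
\item[{\bf (IC)}] every sign vector above a member of $\cL$ belongs to $\cL$.
\end{itemize}
The system $(E,\cL)$ is a \emph{COM} if it satisfies (FS) and (SE), an \emph{OM} if moreover it contains the zero vector, and a \emph{lopsided system} if it satisfies (IC) and (SE). The members of $\cL$ are its \emph{covectors}.

\begin{definition}
A COM $(E,\cL)$ is a \emph{fiber of an OM} if there is an OM $(E\sqcup F,\cM)$ such that
$$\cL=\{X|_E: X\in\cM\text{ and }X_f=+\text{ for all }f\in F\}.$$
\end{definition}

In~\cite{BCK} arbitrary signs may be prescribed on $F$. This gives nothing more, since elements with prescribed sign $0$ can be contracted and the others can be reoriented.

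For a non-empty set $C\subseteq\{+,-\}^E$, let $\cL(C)$ consist of the sign vectors $X$ such that every $U\in\{+,-\}^E$ above $X$ lies in $C$. These are the barycenters of the cubes contained in $C$. Put
$$\cZ(C):=\{X^0: X\in\cL(C)\}.$$
This family is closed under taking subsets. The set $C$ is \emph{lopsided} (or \emph{ample}) if $\cL(C)$ is a lopsided system. Its \emph{rank}, also known as its VC-dimension, is then the largest size of a member of $\cZ(C)$. A \emph{fiber} of $C$ is a non-empty set obtained by keeping the members of $C$ with prescribed signs on some $F\subseteq E$ and restricting them to $E\setminus F$. The following facts are standard~\cite{BCDK,BCDKgeo,BR,La}; see also~\cite[Sections 2 and 3]{CCMW}.

\begin{lemma}\label{lem:count}
Every non-empty $C\subseteq\{+,-\}^E$ satisfies $\#\cZ(C)\le\#C$, with equality if and only if $C$ is lopsided. If $C$ is lopsided, then so are its fibers and its restrictions $C|_N$, and $\cZ(C|_N)=\{R\in\cZ(C): R\subseteq N\}$.
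\end{lemma}

Thus, if we exhibit $\#C$ different members of $\cZ(C)$, then $C$ is lopsided and $\cZ(C)$ has no further members. All our examples will be verified in this way.

\section{Optimal covectors of fibers}\label{sec:optimal}
A fiber is described by strict inequalities, whereas optimization requires weak ones. We first pass from one description to the other.

\begin{lemma}\label{lem:closed}
Let $(E,\cL)$ be a fiber of an OM, but not itself an OM. Then there is an OM $(E\sqcup G\sqcup\{g\},\cN)$ such that
$$\cL=\{X|_E: X\in\cN,\ X_g=+,\text{ and }X\text{ is non-negative on }G\}.$$
\end{lemma}

\begin{proof}
Let $\cM$ and $F$ be as in the definition. Then $F\ne\varnothing$, and we fix $g\in F$. Given $f\in F\setminus\{g\}$, let $\cM'$ be the lexicographic extension $\cM[f^+,g^-]$, with new element $f'$. By~\cite[Sections 7.1 and 7.2]{BLSWZ}, its cocircuits are of two kinds. Those of the first kind are all $(Y,\sigma(Y))$, where $Y$ is a cocircuit of $\cM$ and
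$$\sigma(Y)=Y_f\ \text{ if }Y_f\ne0,\qquad \sigma(Y)=-Y_g\ \text{ if }Y_f=0.$$
Those of the second kind have the form $(Y\circ Y',0)$ for cocircuits $Y,Y'$ of $\cM$ with $S(Y,Y')=\varnothing$ and $\sigma(Y)=-\sigma(Y')\ne0$. Recall that a non-zero covector of an OM is the composition of the cocircuits below it.

Let $X\in\cM$ with $X_f=+$. Write $X$ as a composition of cocircuits, beginning with one that is positive at $f$. Composing their extensions gives $(X,+)\in\cM'$.

Conversely, let $(X,s)\in\cM'$ with $X_g=+$ and $X_f\ne+$. Every cocircuit $Y$ of $\cM$ below $X$ has $\sigma(Y)\ne+$, so no cocircuit of the second kind is below $(X,s)$. Hence some $(Y,\sigma(Y))$ with $Y_g=+$ is below $(X,s)$, and therefore $s=\sigma(Y)=-$.

Consequently, for covectors that are positive at $g$, we may replace the requirement of being positive at $f$ by that of being non-negative at $f'$, and then delete $f$. Doing so for each $f\in F\setminus\{g\}$ in turn yields $\cN$.
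\end{proof}

Two sign vectors are \emph{orthogonal} if their coordinatewise products either all vanish or include both $+$ and $-$. The \emph{vectors} of an OM are the sign vectors orthogonal to all its covectors. We use the duality theorem of oriented matroid programming, due to Bland, in the following form.

\begin{lemma}[{\cite{Bl}, \cite[Section 10.1]{BLSWZ}}]\label{lem:duality}
In an OM on $G\sqcup\{e,g\}$, call a covector \emph{feasible} if it is positive at $g$ and non-negative on $G$. Suppose that a feasible covector exists, and that no covector $Z$ with $Z_g=0$ and $Z_e=-$ is non-negative on $G$. Then there are a feasible covector $X$ and a vector $V$ such that $V_e=-$, $V$ is non-negative on $G$, and $X_fV_f=0$ for all $f\in G$.
\end{lemma}

Given a COM $(E,\cL)$ and an element $e\in E$, call a set $R\subseteq E\setminus\{e\}$ \emph{remote} if some covector vanishes on $R$ and all such covectors are positive at $e$.

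\begin{proposition}\label{prop:rule}
Let $(E,\cL)$ be a fiber of an OM and let $e\in E$. Then one can choose for every remote set $R$ a covector $X^{(R)}\in\cL$ vanishing on $R$ so that the following \emph{turn rule} holds:
\begin{itemize}
\item[{\bf (TR)}] if $Y\in\cL$ vanishes on $W$ and has $Y_e=-$, and $i,j\notin W$ are distinct elements for which $W+i$, $W+j$, and $W+i+j$ are remote, then
$$j\notin S(X^{(W+i)},Y)\quad\text{or}\quad i\notin S(X^{(W+j)},Y).$$
\end{itemize}
\end{proposition}

\begin{proof}
An OM has no remote sets, so we may take $\cN$ as in Lemma~\ref{lem:closed}. Call a covector of $\cN$ feasible if it is positive at $g$ and non-negative on $G$.

Let $R$ be remote. Then some feasible covector $X$ vanishes on $R$. No covector $Z$ with $Z_e=-$ can vanish on $R+g$ and be non-negative on $G$, since $Z\circ X$ would be feasible, zero on $R$, and negative at $e$. Hence Lemma~\ref{lem:duality} applies to the minor of $\cN$ obtained by contracting $R$ and deleting $E\setminus(R+e)$. Lifting its conclusion to $\cN$, we obtain a feasible covector $X^{(R)}$ that vanishes on $R$ and a vector $V^{(R)}$ that vanishes on $E\setminus(R+e)$, such that
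$$V^{(R)}_e=-,\qquad V^{(R)}_f\in\{0,+\}\ \text{ and }\ X^{(R)}_fV^{(R)}_f=0\ \text{ for all }f\in G.$$
We claim that the restrictions of the covectors $X^{(R)}$ to $E$ satisfy (TR).

Let $Y,W,i,j$ be as in (TR), and extend $Y$ to a feasible covector of $\cN$. Write $X=X^{(W+i+j)}$ and $V=V^{(W+i+j)}$. The product $Y_fV_f$ is positive for $f=e$, non-negative on $G$, and zero on $E\setminus\{e,i,j\}$. It is also positive for $f=g$. Indeed, the supports of $X$ and $V$ meet only within $\{e,g\}$ and $X_eV_e=-$, so orthogonality forces $V_g=+$. Since $Y$ and $V$ are orthogonal, one of $Y_iV_i$ and $Y_jV_j$ is negative. By symmetry we may assume $Y_jV_j=-$.

Put $T=W+i$ and suppose that $j\in S(X^{(T)},Y)$, so that $X^{(T)}_jV_j=+$. Apply (SE) in $\cN$ to $X^{(T)}$ and $-X$ at the element $g$. The resulting covector $Z$ vanishes on $T+g$ and has $Z_j=X^{(T)}_j$. If $f\in G$ and $V_f\ne0$, then $X_f=0$, and so $Z_f=X^{(T)}_f$ is non-negative. Thus $Z_fV_f$ is non-negative for all $f\ne e$ and positive for $f=j$. Orthogonality gives $Z_e=+$.

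On the other hand, if $f\in G$ and $V^{(T)}_f\ne0$, then $X^{(T)}_f=0$, and so $Z_f=-X_f\ne+$. Hence none of the products $Z_fV^{(T)}_f$ is positive, while $Z_eV^{(T)}_e=-$. This contradicts the orthogonality of $Z$ and $V^{(T)}$.
\end{proof}

\section{Tripled lines}\label{sec:lines}
Let $a,b,c,d$ be the lines in the $(x,y)$-plane defined by the affine functions
$$\ell_a=x+1-y,\quad \ell_b=x+1-2y,\quad \ell_c=x-1+y,\quad \ell_d=x-1+2y.$$
Their six crossings are
\begin{gather*}
ab=(-1,0),\qquad cd=(1,0),\\
ac=(0,1),\qquad ad=(-\tfrac13,\tfrac23),\qquad bc=(\tfrac13,\tfrac23),\qquad bd=(0,\tfrac12).
\end{gather*}
We give the sign $-$ to the two crossings at height $y=0$, and the sign $+$ to the four crossings at positive height. The \emph{cells} of the arrangement are its $11$ regions, its $16$ edges (open segments and rays), and its $6$ crossings. Each cell is determined by the signs of the four functions on it. The upward ray of a line is called its \emph{$+$ray}, and the downward ray its \emph{$-$ray}.

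To each line $v$ we associate a \emph{block} $E_v=\{v_1,v_2,v_3\}$. From now on $E$ denotes the union of the four blocks. For $U\in\{+,-\}^E$, let $U_v$ be the string $U_{v_1}U_{v_2}U_{v_3}$. We say that $U$ \emph{lies over} a cell if, for every line $v$,
\begin{itemize}
\item $U_v=\tr+++$ when $\ell_v$ is positive on the cell,
\item $U_v=\tr---$ when $\ell_v$ is negative on the cell,
\item $U_v$ is one of the six non-constant strings when the cell is contained in $v$.
\end{itemize}

Two paths in the $3$-cube will be used, each of which changes every coordinate exactly once. The first consists of the \emph{monotone} strings
$$\tr---,\quad \tr+--,\quad \tr++-,\quad \tr+++.$$
The second is
$$\Sigma:\qquad \alpha_+=\tr+-+,\quad \tr+--,\quad \tr++-,\quad \alpha_-=\tr-+-.$$
For $\eps\in\{+,-\}$ put
$$\Pi_\eps:=(\{\alpha_\eps\}\times\Sigma)\cup(\Sigma\times\{\alpha_\eps\}).$$
The seven members of $\Pi_\eps$ form a path in the $6$-cube, which again changes every coordinate exactly once.

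\begin{definition}
The set $A\subseteq\{+,-\}^E$ consists of
\begin{itemize}
\item all $U$ that lie over some cell and have four monotone strings, and
\item for each line $v$ and each sign $\eps$, the unique sign vector $U^{(v,\eps)}$ that lies over the $\eps$-ray of $v$ and has the string $\alpha_\eps$ on $E_v$.
\end{itemize}
The set $B\subseteq\{+,-\}^E$ consists of all $U$ that lie over some cell, except those that lie over a crossing $vw$ of sign $\eps$ and satisfy $(U_v,U_w)\in\Pi_\eps$.
\end{definition}

Since $\alpha_+$ and $\alpha_-$ are not monotone, we have $A\subset B$.

\begin{lemma}\label{lem:AB}
The sets $A$ and $B$ are lopsided, with $\#A=75$ and $\#B=281$. The family $\cZ(A)$ consists of all sets of size at most $2$ other than the four pairs $\{v_1,v_3\}$. The family $\cZ(B)$ consists of all sets of size at most $4$ that meet at most two blocks.
\end{lemma}

\begin{proof}
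Counting over regions, edges, and crossings, and adding the eight sign vectors $U^{(v,\eps)}$ in the case of $A$, we get
$$\#A=11+16\cdot2+6\cdot4+8=75,\qquad \#B=11+16\cdot6+6\cdot(36-7)=281.$$
The first of the two stated families has $1+12+66-4=75$ members. Two given blocks have $9+18+15=42$ subsets of size at most $4$ that meet both of them, so the second family has $1+4\cdot7+6\cdot42=281$ members. By Lemma~\ref{lem:count}, it remains to find a cube for every stated set.

Fix a crossing $vw$. On each of the other two blocks, fix the constant string prescribed by this crossing. All nine pairs of signs of $\ell_v$ and $\ell_w$ occur near $vw$, so every choice of $(U_v,U_w)$ gives a sign vector lying over some cell.

Within this $6$-cube, $B$ is the complement of a path $\Pi_\eps$. On any two of the six coordinates, the path takes only three of the four possible values. Prescribing the fourth value gives a $4$-cube in $B$ whose zero set consists of the remaining four coordinates. Hence $\cZ(B)$ contains all subsets of $E_v\cup E_w$ of size at most $4$.

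Within the same $6$-cube, $A$ contains the product of the two monotone paths. Hence $\cZ(A)$ contains all pairs $\{v_k,w_l\}$ and their subsets. Finally, over the $+$ray of $v$ and the two regions beside it, $A$ contains a square with the strings $\tr+--$, $\tr++-$, $\tr+-+$, $\tr+++$ on $E_v$. This gives $\{v_2,v_3\}\in\cZ(A)$. At the $-$ray, the strings $\tr---$, $\tr+--$, $\tr-+-$, $\tr++-$ give $\{v_1,v_2\}\in\cZ(A)$.
\end{proof}

\section{Ports, turns, and Lawrence's conjecture}\label{sec:turns}
We now single out the instances of (TR) that will be incompatible. Write $v^+:=v_3$ and $v^-:=v_1$. To a crossing $vw$ of sign $\eps$ we associate three \emph{turns} $(W;i,j)$, namely
$$\bigl(\{v_2,v^\eps\};\,v^{-\eps},w^\eps\bigr),\qquad
\bigl(\{v^\eps,w^\eps\};\,v_2,w_2\bigr),\qquad
\bigl(\{w_2,w^\eps\};\,w^{-\eps},v^\eps\bigr).$$
The pairs $W$ that occur are called \emph{ports}. There are $14$ ports, two for each line and one for each crossing. The sets $W+i$ and $W+j$ that occur are called \emph{triples}. They are the four blocks $E_v$ and the twelve sets
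$$T_{vw}:=\{v_2,v^\eps,w^\eps\},$$
where $(v,w)$ is an ordered pair of distinct lines and $\eps$ is the sign of their crossing. By Lemma~\ref{lem:AB}, every turn satisfies
\begin{equation}\label{eq:turn}
W\in\cZ(A)\qquad\text{and}\qquad W+i,\ W+j,\ W+i+j\in\cZ(B)\setminus\cZ(A).
\end{equation}

\begin{proposition}\label{prop:unsat}
Choose for every port $W$ a covector $Y^{(W)}\in\cL(A)$ vanishing on $W$, and for every triple $T$ a covector $X^{(T)}\in\cL(B)$ vanishing on $T$. Then some turn $(W;i,j)$ is \emph{violated}, that is,
$$j\in S(X^{(W+i)},Y^{(W)})\quad\text{and}\quad i\in S(X^{(W+j)},Y^{(W)}).$$
\end{proposition}

\begin{proof}
We first determine the relevant signs of the covectors $Y^{(W)}$. The only member of $A$ with the sign $-\eps$ at $v_2$ and the sign $\eps$ at $v^\eps$ is $U^{(v,\eps)}$. This has two consequences.
\begin{itemize}
\item[(a)] For $W=\{v_2,v^\eps\}$, the covector $Y^{(W)}$ agrees with $U^{(v,\eps)}$ outside $W$. In particular, it has the sign $\eps$ at $v^{-\eps}$.
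\item[(b)] For $W=\{v^\eps,w^\eps\}$, the covector $Y^{(W)}$ has the sign $\eps$ at $v_2$, and likewise at $w_2$. Otherwise two members of $A$ above it, differing at $w^\eps$, would have the signs that characterize $U^{(v,\eps)}$.
\end{itemize}

Suppose that no turn is violated. We say that the line $v$ \emph{serves} a crossing $vw$ of sign $\eps$ if
$$w^\eps\notin S(X^{(E_v)},U^{(v,\eps)}).$$

\medskip
{\bf Claim 1.} Every crossing is served by one of its two lines.

\medskip
Let $vw$ have the sign $\eps$. Since its middle turn is not violated, (b) allows us to assume, after possibly exchanging $v$ and $w$, that $X:=X^{(T_{vw})}$ has the sign $0$ or $\eps$ at $w_2$.

Assume that $X$ also has the sign $0$ or $\eps$ at $v^{-\eps}$. As $X$ vanishes at $v_2$, $v^\eps$, and $w^\eps$, there is then some $U\in B$ above $X$ with
$$U_v=\alpha_\eps,\qquad U_{w_2}=\eps,\qquad U_{w^\eps}=-\eps.$$
For $\eps=+$ the string $U_w$ is $\tr++-$ or $\tr-+-$, and for $\eps=-$ it is $\tr+--$ or $\tr+-+$. In all cases $U_w\in\Sigma$, so $(U_v,U_w)\in\Pi_\eps$. Both strings are non-constant, so $U$ lies over the crossing $vw$. This contradicts the definition of $B$.

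Hence $X$ has the sign $-\eps$ at $v^{-\eps}$. For $W=\{v_2,v^\eps\}$ this means, by (a), that $v^{-\eps}\in S(X^{(W+w^\eps)},Y^{(W)})$. The turn $(W;v^{-\eps},w^\eps)$ is not violated and $W+v^{-\eps}=E_v$, so $w^\eps\notin S(X^{(E_v)},Y^{(W)})$. By (a), the line $v$ serves $vw$.

\medskip
{\bf Claim 2.} No line serves crossings of both signs.

\medskip
Let $v$ serve a crossing $vw$ of sign $+$ and a crossing $vu$ of sign $-$. Then there is some $U\in B$ above $X^{(E_v)}$ that is non-constant on $E_v$, agrees with $U^{(v,+)}$ at $w^+$, and agrees with $U^{(v,-)}$ at $u^-$. Take a point $p$ in the cell over which $U$ lies. Then $p$ is on the line $v$. The value $\ell_w(p)$ is zero or has the same sign as $\ell_w$ has on the $+$ray of $v$. Therefore $p$ is at least as high as the crossing $vw$. In the same way, $p$ is at most as high as $vu$. This is impossible, because $vw$ is strictly higher than $vu$.

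\medskip
By Claim~1, some $v\in\{a,b\}$ serves $ab$ and some $w\in\{c,d\}$ serves $cd$. By Claim~2, neither $v$ nor $w$ serves the crossing $vw$, whose sign is $+$. This contradicts Claim~1.
\end{proof}

It remains to make $A$ and $B$ the two halfspaces of a single lopsided set. With a new element $e$, put
$$C_1:=(A\times\{-\})\cup(B\times\{+\})\subseteq\{+,-\}^{E+e}.$$

\begin{theorem}\label{thm:fiber}
The set $C_1$ is a lopsided set of rank $4$ with $356$ members on $13$ elements, and $\cL(C_1)$ is not a fiber of any OM. In particular, Lawrence's conjecture is false.
\end{theorem}

\begin{proof}
Since $A\subset B$, we have
$$\cL(C_1)=(\cL(A)\times\{-,0\})\cup(\cL(B)\times\{+\}).$$
Hence $\cZ(C_1)$ consists of the members of $\cZ(B)$ and the sets $R+e$ with $R\in\cZ(A)$. These are $281+75=\#C_1$ sets, the largest of size $4$. So $C_1$ is lopsided of rank $4$ by Lemma~\ref{lem:count}.

The remote sets with respect to $e$ are exactly the members of $\cZ(B)\setminus\cZ(A)$. For each port $W$, choose $Y^{(W)}\in\cL(A)$ vanishing on $W$. By~\eqref{eq:turn}, every turn $(W;i,j)$ satisfies the hypothesis of (TR) with $Y=(Y^{(W)},-)$. If $\cL(C_1)$ were a fiber of an OM, then the covectors provided by Proposition~\ref{prop:rule}, restricted to $E$, would lie in $\cL(B)$ and violate no turn. This contradicts Proposition~\ref{prop:unsat}.
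\end{proof}

\begin{corollary}
For every $r\ge4$ there is a lopsided system of rank $r$ whose tope graph is not isomorphic to a convex subgraph of the tope graph of any simple OM.
\end{corollary}

\begin{proof}
The set $C_1\times\{+,-\}^{r-4}$ is lopsided of rank $r$. If its system were a fiber of an OM, then deleting the $r-4$ new elements would show the same for $\cL(C_1)$. The system is simple, and a simple COM is a fiber of an OM exactly when its tope graph is isomorphic to such a convex subgraph~\cite[Lemma 2.5]{Ma26}.
\end{proof}

\section{Representation maps}\label{sec:rep}
A \emph{representation map} of a lopsided set $C$ is a bijection $r\colon C\to\cZ(C)$ such that any two distinct $U,U'\in C$ differ somewhere on $r(U)\cup r(U')$; see~\cite{CCMW,KW}. Following~\cite{Gu}, we call $\omega(R):=r^{-1}(R)$ the \emph{root} of $R$. Roots behave like the optimal covectors of Section~\ref{sec:optimal}. The properties that we need are essentially contained in~\cite[Section 6]{CCMW}, and we include a short proof.

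\begin{lemma}\label{lem:roots}
Let $r$ be a representation map of a lopsided set $C$.
\begin{itemize}
\item[(i)] Every fiber of $C$ has a representation map.
\item[(ii)] For $R\in\cZ(C)$, replacing the signs of $\omega(R)$ on $R$ by zeros gives a covector in $\cL(C)$.
\item[(iii)] If $R\subsetneq R'\in\cZ(C)$, then $\omega(R)$ and $\omega(R')$ differ somewhere on $R'\setminus R$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that a map $r$ from $C$ to the subsets of its ground set is a representation map if and only if it satisfies
\begin{itemize}
\item[{\bf (R)}] for every subset $N$ of the ground set, each member of $C|_N$ is the restriction of exactly one $U\in C$ with $r(U)\subseteq N$.
\end{itemize}
By Lemma~\ref{lem:count}, the size of $C|_N$ is the number of members of $\cZ(C)$ contained in $N$. For a representation map there are exactly that many $U$ with $r(U)\subseteq N$, and their restrictions to $N$ are distinct. This gives (R). Conversely, (R) and the same count show, by induction on $\#N$, that $r$ takes the value $N$ once if $N\in\cZ(C)$ and never otherwise. The remaining requirement follows from (R) with $N=r(U)\cup r(U')$.

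Consider the fiber given by prescribed signs on $F$. Applying (R) to the sets $N\cup F$ shows that $U\mapsto r(U)\setminus F$ is a representation map of this fiber. This proves (i). For (ii), take the fiber through $\omega(R)$ in which $F$ is the complement of $R$. Its representation map takes the value $R$, so the fiber is the full cube on $R$.

For (iii), note that by (R) the assignment $\omega(Q)|_{R'}\mapsto Q$, for $Q\subseteq R'$, is a representation map of $C|_{R'}$. Suppose that $\omega(R)$ and $\omega(R')$ agree on $F=R'\setminus R$. Then their restrictions to $R'$ give two distinct members of one fiber of $C|_{R'}$, and the representation map of that fiber sends both to $R$. This is a contradiction.
\end{proof}

A representation map of $B$ can escape Proposition~\ref{prop:unsat} by placing the square at the root of some port outside $A$. We therefore assemble many copies of $B$ that share their ports, so that there are more copies than roots available to rescue them. On the disjoint union of $15$ copies of $E$, put
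$$C_2:=\{(U_1,\ldots,U_{15})\in B^{15}: U_k\notin A\text{ for at most one }k\}.$$
We write subsets of the ground set as tuples $(R_1,\ldots,R_{15})$ of subsets of $E$.

\begin{theorem}\label{thm:rep}
The set $C_2$ is a lopsided set of rank $32$ on $180$ elements that has no representation map.
\end{theorem}

\begin{proof}
The covectors in $\cL(C_2)$ are the tuples of covectors in $\cL(B)$ with at most one component outside $\cL(A)$. Hence $\cZ(C_2)$ consists of the tuples of members of $\cZ(B)$ with at most one component outside $\cZ(A)$. Their number is
$$75^{15}+15\cdot(281-75)\cdot75^{14}=\#C_2.$$
So $C_2$ is lopsided, and its rank is $4+14\cdot2=32$.

Suppose that $C_2$ has a representation map. For $Q\in\cZ(C_2)$, let $\omega_0(Q)\in\cL(C_2)$ be the covector obtained from the root $\omega(Q)$ as in Lemma~\ref{lem:roots}(ii). A \emph{context} consists of an index $k$ and a port $W_l$ for each $l\ne k$. For a fixed context and $R\in\cZ(B)$, put
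$$\widehat R:=(W_1,\ldots,W_{k-1},R,W_{k+1},\ldots,W_{15})\in\cZ(C_2).$$
A tuple $Q$ of $15$ ports \emph{spoils} this context if $Q=\widehat W$ for some port $W$ and the $k$th component of $\omega_0(Q)$ is not in $\cL(A)$.

At most one component of $\omega_0(Q)$ lies outside $\cL(A)$, so each tuple of ports spoils at most one context. There are $14^{15}$ tuples of ports, but $15\cdot14^{14}$ contexts. We may therefore fix a context that is not spoiled.

For $R\in\cZ(B)$, let $X^{(R)}$ be the $k$th component of $\omega_0(\widehat R)$. This covector belongs to $\cL(B)$ and vanishes on $R$. For every port $W$, the covector $Y^{(W)}:=X^{(W)}$ belongs to $\cL(A)$, because the context is not spoiled.

Now let $(W;i,j)$ be a turn, with $i$ and $j$ regarded as elements of the $k$th copy of $E$. By Lemma~\ref{lem:roots}(iii), the roots of $\widehat W$ and $\widehat W+i+j$ differ at $i$ or at $j$, say at $j$. By the same statement, the roots of $\widehat W+i$ and $\widehat W+i+j$ differ at $j$. Thus the roots of $\widehat W$ and $\widehat W+i$ agree at $j$, that is, $j\notin S(X^{(W+i)},Y^{(W)})$. So no turn is violated, contrary to Proposition~\ref{prop:unsat}.
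\end{proof}

A lopsided set $C$ of rank $d$ is a \emph{maximum class} if $\cZ(C)$ contains all subsets of the ground set of size at most $d$. The halfspaces of uniform OMs are examples~\cite{GW}. The following result therefore refutes a weaker form of Lawrence's conjecture.

\begin{corollary}
For every $d\ge32$ there is a lopsided set of rank $d$ that has no representation map and is not a fiber of any maximum class.
\end{corollary}

\begin{proof}
The lopsided set $C_2\times\{+,-\}^{d-32}$ has $C_2$ as a fiber, so it has no representation map by Lemma~\ref{lem:roots}(i). Every maximum class has a representation map~\cite[Section 5]{CCMW}, and hence so does each of its fibers.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
We have shown that lopsided sets are strictly more general than the lopsided fibers of OMs, and also strictly more general than the fibers of maximum classes. In both cases the reason is the turn rule, which ignores the rank and the size of the ambient structure. We have not determined the smallest ranks in which these phenomena occur. For general COMs, Marc's examples~\cite{Ma26} begin in rank $2$.

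\begin{question}
Is every lopsided system of rank at most $3$ a fiber of an OM?
\end{question}

By Theorem~\ref{thm:rep} and the result of Guan~\cite{Gu}, the smallest rank of a lopsided set without a representation map lies between $4$ and $32$. Proposition~\ref{prop:unsat} takes place in rank $4$, and only the pigeonhole argument raises the rank.

\begin{question}
Is there a lopsided set of rank $4$ without a representation map?
\end{question}

Finally, a representation map of a lopsided set of rank $d$ yields an unlabeled sample compression scheme of size $d$~\cite{CCMW}. A general scheme may also compress to sets outside $\cZ(C)$, and Theorem~\ref{thm:rep} does not exclude such schemes. Thus we answer the first part of~\cite[Question 5.2]{Gu}, while its second part remains open.

\end{document}
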